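# A short proof of higher integrability for parabolic systems with generalized Orlicz growth, without a gap condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Hästö–Ok higher integrability theorem for parabolic systems with generalized Orlicz growth, with the same quantitative estimate. The main step is a telescoping sum over intrinsic cylinders whose level increases while the product of level and volume stays fixed. The proof does not use the hypothesis $q<p+2\min\{p/n,1\}$, so it also settles the range left open by Hästö and Ok.

## 1. Introduction

### Setting and theorem

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, and $\Omega_T=\Omega\times(0,T]$. For $z=(x,t)$ put $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$. We write $(f)_E$ for the mean of $f$ over $E$.

Let $\varphi:\Omega_T\times[0,\infty)\to[0,\infty)$ be a weak $\Phi$-function. From this notion we only need that $\varphi(z,0)=0$ and that $\varphi(\cdot,|f|)$ is measurable whenever $f$ is. Denote the left-inverse of $\varphi$ by
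$$g(z,\lambda)=\inf\{s\ge0:\varphi(z,s)\ge\lambda\}.$$
We assume (A0), (aInc)$_p$ and (aDec)$_q$: for all $z\in\Omega_T$, $s>0$ and $a\ge1$,
$$L^{-1}\le\varphi(z,1)\le L,\qquad L^{-1}a^p\varphi(z,s)\le\varphi(z,as)\le La^q\varphi(z,s).\tag{1}$$
We also assume the intrinsic parabolic (A1) condition of [8], with a constant $\beta\in(0,1]$:

**(A1)** Let $Q=B_\rho(x_0)\times(t_0-\tau,t_0+\tau)\Subset\Omega_T$, where $\tau=\rho^2g(z_0,\lambda)^2/\lambda$ and $1\le\lambda\le|Q|^{-1}$. Then $\varphi(z,\beta s)\le\varphi(w,s)$ whenever $z,w\in Q$ and $1\le\varphi(w,s)\le|Q|^{-1}$.

Consider the system
$$\partial_tu=\operatorname{div}A(z,u,\nabla u),\qquad |A(z,v,\xi)|\le\Lambda\frac{\varphi(z,|\xi|)}{|\xi|},\qquad \langle A(z,v,\xi),\xi\rangle\ge\frac{\varphi(z,|\xi|)}{\Lambda},\tag{2}$$
where $\varphi(z,s)/s$ is read as $0$ at $s=0$. A *weak solution* is a distributional solution $u\in L^1_{\rm loc}((0,T];W^{1,1}_{\rm loc}(\Omega,\mathbb R^N))$ with $\varphi(\cdot,|\nabla u|)\in L^1_{\rm loc}(\Omega_T)$. Finally, put
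$$\mathcal D(z,\lambda)=\min\{g(z,\lambda)^2,\ \lambda^{\frac n2+1}g(z,\lambda)^{-n}\},\qquad \mathcal D^-_Q(\lambda)=\inf_{z\in Q}\mathcal D(z,\lambda).$$

A constant is *structural* if it depends only on $n,N,p,q,\Lambda$ and the constants $L,\beta$ in the hypotheses on $\varphi$. (The dependence on $\beta$ is also present in [8], where it is not listed separately.) The symbols $\lesssim$ and $\approx$ hide structural constants.

**Theorem.** *Let $\frac{2n}{n+2}<p\le q<\infty$, let $\varphi$ satisfy (1) and (A1), and let $u$ be a weak solution of (2). There are structural $\varepsilon,c>0$ such that, for every $Q_{2r}\Subset\Omega_T$ with $\int_{Q_{2r}}(1+\varphi(z,|\nabla u|))\,dz\le1$,*
$$\big(\varphi(\cdot,|\nabla u|)^{1+\varepsilon}\big)_{Q_r}\le c\,\big[(\mathcal D^-_{Q_{2r}})^{-1}(m)\big]^\varepsilon\, m,\qquad m:=\big(1+\varphi(\cdot,|\nabla u|)\big)_{Q_{2r}}.$$
*Here $(\mathcal D^-_{Q_{2r}})^{-1}$ is the left-inverse. In particular, $\varphi(\cdot,|\nabla u|)\in L^{1+\varepsilon}_{\rm loc}$ in the interior of $\Omega_T$.*

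### Previous results

Higher integrability is due to Kinnunen and Lewis [15] for $p$-growth, to Bögelein and Duzaar [2] for variable exponents, and to Hästö and Ok [7] for Orlicz growth. Double phase growth was treated by Kim, Kinnunen, Moring and Särkiö [12, 13, 14].

The best general result is that of Hästö and Ok [8, Theorem 1.6]. It is the theorem above under the two additional assumptions
$$q<p+2\min\{p/n,1\},\qquad u\in L^\infty_{\rm loc}((0,T];L^2_{\rm loc}).$$
We know of no other proof in that generality. The remaining range of $q$ is stated as open in [8, Remark 1.7]. Kim, Oh and Sen [10] reach part of that range for double phase systems under extra assumptions on $u$, and note that their results do not resolve the problem in the natural energy class.

### What is new

We remove both additional assumptions, and the proof is simpler in three ways.

1. The core of [8], its Lemma 5.2, combines a supremum-in-time Caccioppoli estimate, two Gagliardo–Nirenberg interpolations and an absorption iteration over radii. We replace this by one telescoping sum based on the $L^1$ Poincaré inequality (Lemma 5).
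2. The reverse Hölder inequality, the truncation and the second iteration over radii are replaced by a single recursion between levels (Section 5).
3. No theory of generalized Orlicz spaces is needed. We use no conjugate functions, no regularization of $\varphi$ and no approximation theorem in $L^\varphi$.

Apart from elementary measure theory, we use only the $L^1$ Poincaré inequality on balls and Lebesgue's differentiation theorem for the cylinders $Q_r$.

Several ideas are borrowed. The intrinsic stopping time comes from [15], and space-time mollification from [8]. Scaling both space and time to unify the singular and degenerate cases appears in [1]. Telescoping proofs of Sobolev inequalities follow Hedberg [9] and Hajłasz–Koskela [6]; see [3] for standard parabolic cylinders. For $p$-growth, Kim and Kinnunen [11] recently showed that parabolic Poincaré inequalities self-improve, using two types of intrinsic cylinders, and deduced the reverse Hölder inequality for the gradient. Our last step is Gehring's level-set argument [5], arranged as Widman's hole filling [16].

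## 2. Cylinders

Fix $Q_{2r}$ as in the theorem and write $F=A(\cdot,u,\nabla u)$. Since $|F|\lesssim1+\varphi(\cdot,|\nabla u|)$, we have $F\in L^1(Q_{2r})$. Set
$$\gamma=\frac n{n+2},\qquad \theta=\max\Big\{\frac{2\gamma}p,\ 1-\frac{1-\gamma}q\Big\},\qquad \psi(f)=f^\theta+f^{1-\theta}.$$
Since $1\le2\gamma<p$, we have $\theta<1$ and $\frac1p,\frac1q\in[1-\theta,\theta]$. Also $\psi(f)\le1+f$ for $f\ge0$.

By definition, $g=g(z,\lambda)$ is nondecreasing in $\lambda$, and $\varphi(z,g/2)<\lambda\le\varphi(z,s)$ for some $s\in[g,2g]$. Hence (1) gives
$$\varphi(z,g(z,\lambda))\approx\lambda,\qquad g(z,1)\approx1,\qquad a^{1/q}\lesssim\frac{g(z,a\lambda)}{g(z,\lambda)}\lesssim a^{1/p}\quad(a\ge1).\tag{3}$$

We use the usual intrinsic cylinders [4, 8], but parametrize them differently. The cylinder with *centre* $z=(x,t)\in Q_{2r}$, *level* $\lambda\ge1$ and *size* $R>0$ is
$$P(z,\lambda,R)=B_\rho(x)\times(t-\tau,t+\tau),$$
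where the *radius* $\rho$ and the *height* $\tau$ are
$$\rho=R\,g(z,\lambda)^{\gamma-1},\qquad \tau=\frac{\rho^2g(z,\lambda)^2}{\lambda}=\frac{R^2g(z,\lambda)^{2\gamma}}\lambda .$$
For $P=P(z,\lambda,R)$ write $aP=P(z,\lambda,aR)$. Direct computation gives
$$\lambda|P|=|Q_R|,\qquad P\subset Q_d(z)\ \text{ with }\ d=R\,\mathcal D(z,\lambda)^{-1/(n+2)}.\tag{4}$$
By (3) and $2\gamma<p$, raising the level at fixed size shrinks the cylinder in every direction, up to a constant:
$$\rho(z,\mu,R)\le\rho(z,\lambda,R),\qquad \tau(z,\mu,R)\lesssim\tau(z,\lambda,R)\qquad(\mu\ge\lambda).\tag{5}$$

For fixed $z$ and $\lambda$, the ratio $\tau/\rho^2$ does not depend on $R$. Thus $(f)_{P(z,\lambda,R)}\to f(z)$ as $R\to0$ at every Lebesgue point of $f$ with respect to the standard cylinders.

Call $P$ *admissible* if $P\subset Q_{2r}$ and $|Q_R|\le1$. By (4), (A1) applies to every admissible cylinder. We use it only through the next lemma.

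**Lemma 1.** *Let $P$ be admissible with centre $z$, let $w\in P$, and let $1\le\mu\le|P|^{-1}$. Then $g(w,\mu)\approx g(z,\mu)$, and*
$$\frac s{g(z,\mu)}+\frac{g(z,\mu)}\mu\,\frac{\varphi(w,s)}s\lesssim\psi\Big(\frac{\varphi(w,s)}\mu\Big)\qquad(s\ge0).\tag{6}$$

*Proof.* Let $w,w'\in P$ and $s=g(w,\mu)/2$, so that $\varphi(w,s)<\mu$. If $\varphi(w,s)\ge1$, then (A1) gives $\varphi(w',\beta s)<\mu$, and so $s\lesssim g(w',\mu)$. Otherwise $s\lesssim1\lesssim g(w',\mu)$. The first claim follows by symmetry.

For (6), let $s>0$, $a=s/g(w,\mu)$ and $f=\varphi(w,s)/\mu$. The left side is comparable to $a+f/a$. By (1) and (3), $a$ lies between $f^{1/p}$ and $f^{1/q}$ up to constants. Since $\frac1p,\frac1q,1-\frac1p,1-\frac1q$ all lie in $[1-\theta,\theta]$, we get $a+f/a\lesssim\psi(f)$. ∎

**Lemma 2.** *There is a structural $K\ge2$ with the following properties.*

*(a) If $P=P(z,\lambda,R)$, $2P$ is admissible, $w\in2P$ and $\mu\ge\lambda$, then $P(w,\mu,R)\subset KP$.*

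*(b) Every family of admissible cylinders of the same level has a countable disjoint subfamily $(P_i)$ such that the $KP_i$ cover the union of the family.*

*Proof.* (a) By (5) and Lemma 1, the radius and height of $P(w,\mu,R)$ are at most structural multiples of those of $P$. Its centre lies in $2P$, which gives the inclusion.

(b) The sizes are bounded. Go through the dyadic ranges of sizes in decreasing order. In each range, add a maximal family of cylinders disjoint from each other and from those already chosen. Then every member $P(z,\lambda,R)$ meets a chosen $P_i=P(z_i,\lambda,R_i)$ with $R\le2R_i$. Lemma 1, applied at a common point, gives $g(z,\lambda)\approx g(z_i,\lambda)$. Hence $P(z,\lambda,R)\subset KP_i$ for a structural $K$. ∎

Fix this $K$ and define
$$\Phi=K^{-n-2}\big(1+\varphi(\cdot,|\nabla u|)\big)\ \text{ in }Q_{2r},\qquad \Phi=0\ \text{ elsewhere}.$$

## 3. Two consequences of the equation

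**Lemma 3 (Poincaré inequality).** *If $P=P(z,\lambda,R)$ is admissible, then*
$$\operatorname{osc}(P):=\big(|u-(u)_P|\big)_P\lesssim R\,g(z,\lambda)^\gamma\,\big(\psi(\Phi/\lambda)\big)_P.$$

*Proof.* Write $P=B_\rho\times J$. Choose $\zeta\in C_c^\infty(B_\rho)$ with $\int\zeta=1$ and $|\zeta|+\rho|\nabla\zeta|\lesssim\rho^{-n}$, and put $b(t)=\int u(x,t)\zeta(x)\,dx$.

The Poincaré inequality on time slices gives $(|u-b|)_P\lesssim\rho(|\nabla u|)_P$. The equation gives $b'=-\int F\nabla\zeta\,dx$ in distributions, so the essential oscillation of $b$ on $J$ is at most $C\rho^{-n-1}\int_P|F|$. With $g=g(z,\lambda)$, we obtain
$$\operatorname{osc}(P)\lesssim\rho(|\nabla u|)_P+\frac\tau\rho(|F|)_P=Rg^\gamma\Big(\frac{|\nabla u|}g+\frac g\lambda|F|\Big)_P.$$
Now use (2) and (6) with $\mu=\lambda$. ∎

**Lemma 4 (Energy identity).** *Let $U\subset Q_{2r}$ be open, and let $v=u-u_0$ with $u_0\in\mathbb R^N$. If $|v|^2+\varphi(\cdot,|v|)\in L^1(U)$, then for all $\eta\in C_c^\infty(U)$,*
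$$\int\eta\,\langle F,\nabla v\rangle=\int\Big(\tfrac12|v|^2\partial_t\eta-\langle F,v\otimes\nabla\eta\rangle\Big).\tag{7}$$

*Proof.* Let $v_h,F_h$ be the convolutions of $v,F$ with a nonnegative mollifier supported in $Q_h(0)$ and bounded by $C/|Q_h|$. For small $h$ we have $\partial_tv_h=\operatorname{div}F_h$ near $\operatorname{supp}\eta$. Multiplying by $\eta v_h$ and integrating by parts gives (7) for $v_h,F_h$.

To pass to the limit, put $\Psi=1+\varphi(\cdot,|v|)+\varphi(\cdot,|\nabla u|)\in L^1(U)$ and $\mu_h(z)=(\Psi)_{Q_h(z)}\ge1$. Since $g(z,1)\approx1$, there are structural $C,C'$ with
$$Q_h(z)\subset P:=P(z,1,Ch)\subset Q_{C'h}(z).$$
By absolute continuity of the integral, $\mu_h(z)|P|\approx\int_{Q_h(z)}\Psi\to0$ uniformly for $z\in\operatorname{supp}\eta$. So for small $h$, Lemma 1 applies to $P$ and $\mu=\mu_h(z)$.

Average (6) over $w\in Q_h(z)$, with $s=|v(w)|$ and with $s=|\nabla u(w)|$. Since $\psi(f)\le1+f$, this gives
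$$|v_h(z)|+|\nabla v_h(z)|\lesssim g(z,\mu),\qquad |F_h(z)|\lesssim\mu/g(z,\mu).$$
Thus $|F_h|(|v_h|+|\nabla v_h|)\lesssim\mu_h$ on $\operatorname{supp}\eta$.

The functions $\mu_h$ converge to $\Psi$ in $L^1(\operatorname{supp}\eta)$, and the mollified functions converge almost everywhere. Hence the terms containing $F_h$ converge, by dominated convergence with $L^1$-convergent majorants. The remaining term converges because $v\in L^2(U)$. ∎

## 4. The local estimate

Throughout this section, $P=P(z,\lambda,R)$ has radius $\rho$ and height $\tau$, and
$$KP\text{ is admissible},\qquad (\Phi)_{KP}\le\lambda=(\Phi)_P.\tag{8}$$
Put $g_0=g(z,\lambda)$ and
$$v=u-(u)_{KP},\qquad V=\frac{|v|}{\rho g_0}=\frac{|v|}{Rg_0^\gamma},\qquad W=V^2+\frac{\varphi(\cdot,g_0V)}\lambda.$$
The function $\lambda W=|v|^2/\tau+\varphi(\cdot,|v|/\rho)$ is the integrand on the right side of the usual Caccioppoli inequality. The next lemma, which is the main step, bounds $W$ in weak $L^{1/\theta}$.

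**Lemma 5.** *For all $M>0$, we have $|2P\cap\{W>M\}|\lesssim M^{-1/\theta}|P|$.*

*Proof.* It suffices to show, for each integer $k\ge0$, that $W\lesssim2^{k\theta}$ in $2P$ outside a set of measure at most $C2^{-k}|P|$.

By Lemma 2(a), all cylinders with centre in $2P$, level at least $\lambda$ and size at most $R$ lie in $KP$. They are therefore admissible. Let $\mu=2^k\lambda$, and call $w\in2P$ *bad* if $(\Phi)_{P(w,\mu,S)}>\mu$ for some $S\le R$. By Lemma 2(b), the bad points lie in a set of measure at most
$$\frac{K^{n+2}}\mu\int_{KP}\Phi\lesssim2^{-k}|P|.$$

Let $w\in2P$ be a Lebesgue point of $u$ that is not bad. We approach $w$ by first raising the level and then reducing the size:
$$P_j=P(w,\lambda_j,R_j),\qquad(\lambda_j,R_j)=\begin{cases}(2^j\lambda,\,R),&0\le j\le k,\\(\mu,\,2^{k-j}R),&j>k.\end{cases}$$
Then $(\Phi)_{P_j}\lesssim\lambda_j$ for all $j$. For $j>k$ this holds because $w$ is not bad. For $j\le k$ it follows from (4) and (8):
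$$\int_{P_j}\Phi\le\int_{KP}\Phi\lesssim\lambda|P|=|Q_R|=\lambda_j|P_j|.$$
Lemma 3 therefore gives $\operatorname{osc}(P_j)\lesssim R_j\,g(w,\lambda_j)^\gamma$.

Consecutive cylinders are concentric and have comparable radii and heights, so $|P_j\cap P_{j+1}|\approx|P_j|\approx|P_{j+1}|$. Comparing both means with the mean over the intersection gives
$$|(u)_{P_j}-(u)_{P_{j+1}}|\lesssim\operatorname{osc}(P_j)+\operatorname{osc}(P_{j+1}).$$
Also $P_0\subset KP$ and $|P_0|=|P|$, so Lemmas 3 and 1 give
$$|(u)_{P_0}-(u)_{KP}|\lesssim\operatorname{osc}(KP)\lesssim Rg_0^\gamma\approx R\,g(w,\lambda)^\gamma.$$
Since $(u)_{P_j}\to u(w)$, summing these estimates and using (3) yields
$$|v(w)|\lesssim R\,g(w,\mu)^\gamma\Big(\sum_{j=0}^k2^{(j-k)\gamma/q}+\sum_{j>k}2^{k-j}\Big)\lesssim R\,g(w,\mu)^\gamma.$$

Put $G=g(w,\mu)/g_0$. By Lemma 1 and (3), $2^{k/q}\lesssim G\lesssim2^{k/p}$. We have shown that $V(w)\lesssim G^\gamma$, or equivalently $g_0V(w)\lesssim G^{\gamma-1}g(w,\mu)$. Since $G^{\gamma-1}\lesssim1$ and $p>1$, (1) and (3) give $\varphi(w,g_0V(w))\lesssim G^{\gamma-1}\mu$. Therefore
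$$W(w)\lesssim G^{2\gamma}+2^kG^{\gamma-1}\lesssim2^{2k\gamma/p}+2^{k(1-(1-\gamma)/q)}\lesssim2^{k\theta}.\qquad∎$$

We deduce that a fixed share of the energy lies where $\Phi$ is comparable to $\lambda$.

**Proposition 6.** *There is a structural $\delta\in(0,1)$ such that (8) implies*
$$\lambda|P|\lesssim\int_{KP\cap\{\delta\lambda<\Phi\le\lambda/\delta\}}\Phi .$$

*Proof.* Integrating the bound of Lemma 5 gives
$$\int_{2P\cap\{W>M\}}W\lesssim M^{1-1/\theta}|P|.\tag{9}$$
In particular $W\in L^1(2P)$. By (1), Lemma 4 then applies with $U=2P$.

Take $0\le\eta\in C_c^\infty(2P)$ with $\eta=1$ on $P$, $|\nabla\eta|\lesssim1/\rho$ and $|\partial_t\eta|\lesssim1/\tau$. Since $K^{-n-2}\le\lambda/2$, (8), (2) and (7) give
$$\lambda|P|\le2\int_P\varphi(\cdot,|\nabla u|)\lesssim\int_{2P}\big(\lambda V^2+|F|\,g_0V\big).$$
For $s\ge0$ and $0<\sigma<1$, we have
$$|F|s\lesssim\sigma\varphi(\cdot,|\nabla u|)+\sigma^{1-q}\varphi(\cdot,s).$$
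This follows from (1) and (2) by separating the cases $s\le\sigma|\nabla u|$ and $s>\sigma|\nabla u|$. Taking $s=g_0V$ and using (8), we find $|P|\lesssim\sigma|P|+\sigma^{1-q}\int_{2P}W$. A small structural $\sigma$ gives $|P|\lesssim\int_{2P}W$.

By (9), we can now fix a structural $M$ such that $|P|\lesssim\int_{2P\cap\{W\le M\}}W$. On this set $V\le\sqrt M$, and $\varphi(\cdot,g_0)\approx\lambda$ by Lemma 1. Hence $W\lesssim V^2+V^p+V^q\lesssim V$ there. Lemma 3 on $KP$ yields
$$|P|\lesssim\int_{KP}V\lesssim\int_{KP}\psi(f),\qquad f=\Phi/\lambda.$$

If $f\le\delta$ or $f>1/\delta$, then $\psi(f)\le2\delta^{1-\theta}(1+f)$. By (8), these points contribute at most $C\delta^{1-\theta}|P|$, which is absorbed on the left for a small structural $\delta$. At all other points $\psi(f)\le1+f\le2f/\delta$. This proves the claim. ∎

## 5. Proof of the theorem

**Step 1: stopping cylinders.** Write $\mathcal D^-=\mathcal D^-_{Q_{2r}}$ and $\lambda_0=\inf\{\lambda>0:\mathcal D^-(\lambda)\ge m\}$. By (3), $\mathcal D^-(1)\approx1$ and
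$$\mathcal D^-(a\lambda)\gtrsim a^{(n+2)\kappa}\,\mathcal D^-(\lambda)\quad(a\ge1),\qquad (n+2)\kappa:=\min\Big\{\frac2q,\ \frac{n+2}2-\frac np\Big\}>0.$$
Since $m\ge1$, it follows that $1\lesssim\lambda_0<\infty$. Moreover, $\mathcal D^-\ge m$ at some point of $[\lambda_0,2\lambda_0]$, so
$$\mathcal D^-(\lambda)\gtrsim(\lambda/\lambda_0)^{(n+2)\kappa}\,m\qquad(\lambda\ge2\lambda_0).\tag{10}$$

Let $\lambda\ge\max\{1,2\lambda_0\}$, and let $z\in Q_{2r}$ be a Lebesgue point of $\Phi$ with $\Phi(z)>\lambda$. The function $R\mapsto(\Phi)_{P(z,\lambda,R)}$ is continuous, exceeds $\lambda$ near $0$, and tends to $0$ at infinity. Let $R$ be the largest size at which it equals $\lambda$, and put $P_z=P(z,\lambda,R)$. Then
$$(\Phi)_{aP_z}\le\lambda=(\Phi)_{P_z}\qquad(a\ge1).\tag{11}$$
By (4) and the definition of $\Phi$,
$$|Q_{KR}|=K^{n+2}\int_{P_z}\Phi\le m|Q_{2r}|\le1.\tag{12}$$
In particular $KR\le2r\,m^{1/(n+2)}$. So (4) and (10) give a structural $C_1$ such that
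$$KP_z\subset Q_d(z),\qquad d=C_1r(\lambda_0/\lambda)^\kappa.\tag{13}$$

**Step 2: a recursion between levels.** Put $\lambda_1=C_2\lambda_0$, where the structural constant $C_2\ge2$ is so large that $\lambda_1\ge1$ and $C_2^\kappa(\delta^{-\kappa}-1)\ge C_1$. For $\lambda\ge\lambda_1$ define
$$r_\lambda=r+r(\lambda_1/\lambda)^\kappa\in(r,2r],\qquad E_\lambda=Q_{r_\lambda}\cap\{\Phi>\lambda\},\qquad I(\lambda)=\int_{E_\lambda}\Phi,$$
where $Q_{r_\lambda}$ is concentric with $Q_{2r}$. The sets $E_\lambda$ decrease as $\lambda$ increases.

Let $\lambda\ge\lambda_1/\delta$. The choice of $C_2$ gives $r_\lambda+d\le r_{\delta\lambda}$. Hence (13) shows that $KP_z\subset Q_{r_{\delta\lambda}}\subset Q_{2r}$ for almost every $z\in E_\lambda$. Together with (11) and (12), this means that $P_z$ satisfies (8).

Apply Lemma 2(b) to the family $\{KP_z\}$. We obtain disjoint cylinders $KP_i$ such that the $K^2P_i$ cover almost all of $E_\lambda$. By (11) and Proposition 6,
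$$I(\lambda/\delta)\le I(\lambda)\le\sum_i\lambda|K^2P_i|\le C_3\sum_i\int_{KP_i\cap\{\delta\lambda<\Phi\le\lambda/\delta\}}\Phi\le C_3\big(I(\delta\lambda)-I(\lambda/\delta)\big),$$
with $C_3$ structural. The last step holds because the sets of integration are disjoint subsets of $E_{\delta\lambda}\setminus E_{\lambda/\delta}$. Therefore
$$I(\lambda/\delta)\le\frac{C_3}{1+C_3}\,I(\delta\lambda)\qquad(\lambda\ge\lambda_1/\delta).$$

**Step 3: integration.** Define $\varepsilon>0$ by $\delta^{4\varepsilon}=C_3/(1+C_3)$. The recursion gives $I(\delta^{-2j}\lambda_1)\le\delta^{4j\varepsilon}\int\Phi$ for all integers $j\ge0$. By monotonicity,
$$\int_{Q_r\cap\{\Phi>\lambda\}}\Phi\le I(\lambda)\lesssim(\lambda_1/\lambda)^{2\varepsilon}\int_{Q_{2r}}\Phi\qquad(\lambda\ge\lambda_1).$$
By Fubini's theorem, splitting the outer integral at $\lambda_1$,
$$\int_{Q_r}\Phi^{1+\varepsilon}=\varepsilon\int_0^\infty\lambda^{\varepsilon-1}\int_{Q_r\cap\{\Phi>\lambda\}}\Phi\,dz\,d\lambda\lesssim\lambda_1^\varepsilon\int_{Q_{2r}}\Phi\lesssim\lambda_0^\varepsilon\,m\,|Q_r|.$$
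This is the asserted estimate. Every interior point of $\Omega_T$ is the centre of a cylinder $Q_{2r}$ satisfying the hypothesis, so local higher integrability follows. ∎

**Example.** The new range of exponents is not vacuous. Let $\Omega=B_1(0)$, let $2\le p<q$ be arbitrary, and set
$$\varphi(x,t,s)=s^p+|x|^\alpha s^q,\qquad \alpha=\tfrac12(n+2)(q-p).$$
The exponents $p,q$ in (1) cannot be improved for this function.

To check (A1), let $Q$ be as in that condition and put $s_*=g(z_0,|Q|^{-1})$. Since $g(z_0,\mu)^2/\mu$ is nonincreasing in $\mu$, we have $s_*^2|Q|\le\tau/\rho^2$. Hence $\rho^{n+2}s_*^2\lesssim1$, that is, $\rho^\alpha s_*^{q-p}\lesssim1$. For $x,y\in B_\rho(x_0)$ we have $|x|^\alpha\lesssim|y|^\alpha+\rho^\alpha$. It follows that $\varphi(z,s)\approx\varphi(w,s)$ for $z,w\in Q$ and $s\lesssim s_*$. In particular $\varphi(w,s_*)\approx|Q|^{-1}$, so this range contains every $s$ with $\varphi(w,s)\le|Q|^{-1}$. Thus (A1) holds with a small $\beta$, and the theorem applies however large $q-p$ is.

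## References

1. K. Adimurthi, S.-S. Byun, J. Oh, *Interior and boundary higher integrability of very weak solutions for quasilinear parabolic equations with variable exponents*, arXiv:1802.09175.
2. V. Bögelein, F. Duzaar, *Higher integrability for parabolic systems with non-standard growth and degenerate diffusions*, Publ. Mat. 55 (2011).
3. L. Diening, M. Lee, J. Ok, *Parabolic weighted Sobolev–Poincaré type inequalities*, arXiv:2108.00656.
4. E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.
5. F. W. Gehring, *The $L^p$-integrability of the partial derivatives of a quasiconformal mapping*, Acta Math. 130 (1973).
6. P. Hajłasz, P. Koskela, *Sobolev met Poincaré*, Mem. Amer. Math. Soc. 145 (2000).
7. P. Hästö, J. Ok, *Higher integrability for parabolic systems with Orlicz growth*, J. Differential Equations 300 (2021), 925–948.
8. P. Hästö, J. Ok, *Higher integrability for parabolic PDEs with generalized Orlicz growth*, arXiv:2511.19758.
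9. L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972).
10. B. Kim, J. Oh, A. Sen, *Gradient higher integrability for a general class of degenerate parabolic double phase systems*, arXiv:2611.08291.
11. W. Kim, J. Kinnunen, *Parabolic Poincaré inequalities and maximal function estimates for systems of partial differential equations*, arXiv:2609.03830.
12. W. Kim, J. Kinnunen, K. Moring, *Gradient higher integrability for degenerate parabolic double-phase systems*, Arch. Ration. Mech. Anal. 247 (2023).
13. W. Kim, J. Kinnunen, L. Särkiö, *Lipschitz truncation method for parabolic double-phase systems and applications*, J. Funct. Anal. 288 (2025).
14. W. Kim, L. Särkiö, *Gradient higher integrability for singular parabolic double-phase systems*, NoDEA 31 (2024).
15. J. Kinnunen, J. L. Lewis, *Higher integrability for parabolic systems of $p$-Laplacian type*, Duke Math. J. 102 (2000).
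16. K.-O. Widman, *Hölder continuity of solutions of elliptic systems*, Manuscripta Math. 5 (1971).
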